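# Stability Windows and Breather Instabilities of Closed Elliptic Strings on $\mathbb R\times S^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the linear and nonlinear stability of the closed elliptic strings on $\mathbb R\times S^2$. Earlier work attributed their instabilities to superluminal kinks. We show that this criterion is incomplete. Every such string with an oscillating Pohlmeyer counterpart is unstable, even when no superluminal kink exists. For strings with translationally invariant rotating counterparts, the kink instability begins exactly at a cusp of the dispersion relation. On the branch that is free of kinks, the stable strings of winding number $m$ form at most $m$ energy windows, separated by breather instabilities, and this bound is attained. We count all growing modes and realize them by exact closed dressed strings. Away from finitely many marginal energies in each family, every closed string that emerges from an elliptic one is such a dressed string. The strings that we do not show to be unstable are proved to be nonlinearly stable in the energy norm.

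## 1 Introduction

Classical strings on spheres provide some of the most explicit tests of the holographic duality. The folded string [5], the giant magnon [6] and the single spike [7] are limits of a single family of rigidly rotating solutions on $\mathbb R\times S^2$ [3, 8]. The Pohlmeyer reduction [9] maps this family to the elliptic solutions of the sine-Gordon equation. These are static or translationally invariant in a suitable frame, and either oscillating or rotating.

The dressing method [10] was applied to the elliptic strings by Katsinis, Mitsoulas and Pastras [4]. In [1] they found closed dressed strings that leave their seed and later return to it, whenever the background supports a superluminal kink of a specific velocity. They left open whether the other seeds are stable, and suggested that breathers might produce further instabilities. In [2] they compared the kink criterion with a linear analysis and concluded that the two are equivalent.

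That analysis takes the eigenvalue of the Lamé equation to be real. However, a complex mode and its conjugate combine into a real perturbation. Complex modes of sine-Gordon waves are known to exist [11], and Deconinck, McGill and Segal [12] determined their spectrum and obtained subharmonic stability thresholds. For a string, the velocity and the period of the wave are tied together by the requirement that the string closes. We solve the stability problem under this constraint, with the following results.

1. All closed elliptic strings with oscillating counterparts are unstable. In the translationally invariant class there are at least $2m$ growing modes, where $m$ is the winding number. This corrects the conclusion of [2].
2. Along each family with translationally invariant rotating counterparts, the energy and the angular momentum have a single common maximum. One of the two branches that meet there has the kink instability. The other contains between $1$ and $m$ stable windows. The kink criterion is exact for $m=1$ and fails for every $m\ge2$.
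3. Table 1 decides the nonlinear stability of every string considered, including the marginal ones.
4. Away from finitely many marginal energies in each family, kinks and breathers generate every closed string that is asymptotic to the seed.

Several of the tools are adapted from other settings. Homoclinic sine-Gordon solutions were associated with complex double points in [13], and dressing by quadratic factors appears in [14, 15]. Spectral and nonlinear stability were matched for the nonlinear Schrödinger equation in [16], using higher charges, and closure conditions entered the stability analysis of vortex filaments in [17]. Our rigidity argument follows the idea of Hochstadt [18]. The removal of poles of a Killing field by dressing is familiar from surface theory [19], and section 4.3 is an instance of an isoperiodic deformation [20]. The instability of the infinite single spike was found in [21].

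Section 2 recalls the elliptic strings. Section 3 counts the growing modes of their counterparts, and section 4 imposes the closure condition. Section 5 proves nonlinear stability. Section 6 constructs the unstable trajectories and shows that there are no others. Section 7 discusses the results, and two appendices contain the algebra needed in section 4.

## 2 Review of the Closed Elliptic Strings

We set the radius, the tension and the sine-Gordon mass to one, and use the static gauge $t=\tau$. A closed string is a smooth map $X(\tau,\sigma)\in S^2$, of period $L$ in $\sigma$, with
$$\partial_+\partial_-X=-(\partial_+X\cdot\partial_-X)X,\qquad|\partial_\pm X|=1,\qquad\partial_\pm=\partial_\sigma\pm\partial_\tau.\tag{2.1}$$
The period $L$ is also the energy. Smooth initial data give solutions for all times [22]. The Pohlmeyer field is defined by $\partial_+X\cdot\partial_-X=-\cos\varphi$ and obeys $\partial_+\partial_-\varphi=\sin\varphi$.

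The elliptic strings [3] have moduli $E>-1$, $E\ne1$, and $0<\beta<1$. They are oscillating for $E<1$ and rotating for $E>1$. With $\gamma=(1-\beta^2)^{-1/2}$, we treat both types of counterpart together by defining
$$\begin{array}{lllll}\text{translationally invariant:}&x=\gamma(\tau-\beta\sigma),&y=\gamma(\sigma-\beta\tau),&v=1/\beta,&\epsilon=1,\\ \text{static:}&x=\gamma(\sigma-\beta\tau),&y=\gamma(\tau-\beta\sigma),&v=\beta,&\epsilon=-1.\end{array}$$
In both cases $y=\kappa\tau-vx$, where $\kappa=\sqrt{|1-v^2|}$. We also set
$$a=\frac{E-1}2,\qquad b=\frac{E+1}2,\qquad w(k)=\sqrt{(k^2-a)(k^2-b)},\qquad\ell=\sqrt{a+\gamma^2}.$$
The constant $a$ is unrelated to the modulus of the same name in [1].

Let $\chi(x)$ be the periodic solution of $\chi'^2=(\chi^2-a)(b-\chi^2)$. In the notation of [1], $\chi^2=x_1-\wp(x+\omega_2)$. The string and its counterpart are
$$X_1+iX_2=\frac{\sqrt{\ell^2-\chi^2}}{\ell}\exp i\Big(\ell y+\int\frac{\ell\,w(\ell)\,dx}{\ell^2-\chi^2}\Big),\qquad X_3=\frac\chi\ell,\qquad\chi^2-\frac\epsilon2\cos\varphi=\frac E2.\tag{2.2}$$
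The last relation is the energy equation of a pendulum, with $\chi=\pm\varphi'/2$.

We denote by $T=2\omega_1$ the period of $\chi^2$, by $\langle\cdot\rangle$ the average over it, and put $c=\langle\chi^2\rangle$. Thus $\max(a,0)<c<b$. A closed string contains $n$ periods, with $n$ even if $E<1$, and
$$L=nT\kappa.$$
Multiple covers are allowed. In the static rotating class, all arguments below also apply to the folded string $\beta=0$.

We describe Cauchy data by $L$, $X$ and the currents $j_\pm=X\times\partial_\pm X$. After rescaling $\sigma$ to unit period, the distance between two sets of data is
$$d=|L-L'|+\|X-X'\|_{L^\infty}+\sum_\pm\|j_\pm-j'_\pm\|_{L^2}.$$
This gives the $H^1\times L^2$ topology for $(X,\partial_\tau X)$. Let $\mathcal O$ be the compact set of data obtained from a given elliptic string by $O(3)$ and worldsheet translations. The string is *stable* if every closed string that starts sufficiently close to $\mathcal O$ stays, for all times, within any prescribed distance of $\mathcal O$. Otherwise it is *unstable*.

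## 3 Perturbations of the Sine-Gordon Counterparts

### 3.1 The Quasi-Momentum

A perturbation of the counterpart obeys $\partial_+\partial_-\eta=\cos\varphi\,\eta$. Setting $\eta=e^{-iky}h(x)$ gives the Lamé equation
$$-h''+(a+b-2\chi^2)h=k^2h.\tag{3.1}$$
Its spectrum is $[0,a]\cup[b,\infty)$ for $E>1$ and $[a,0]\cup[b,\infty)$ for $E<1$.

Let $\mathcal U$ be the upper half $k$-plane, with the slit $[0,i\sqrt{-a}]$ removed if $E<1$. Choose $w\sim k^2$ at infinity. The Bloch solutions have multipliers $e^{\pm iTp}$, where
$$p(k)=\Big\langle\frac{kw}{k^2-\chi^2}\Big\rangle,\qquad p'(k)=\frac{k^2-c}{w}.\tag{3.2}$$

We use the following standard properties of the quasi-momentum [23]. In $\mathcal U$ it obeys $\operatorname{Im}p>0$, $p(-\bar k)=-\overline{p(k)}$ and $p=k+O(1/k)$. It is real and increasing on the real bands. On the gaps, $\operatorname{Re}p=\pm\pi/T$ and $\operatorname{Im}p>0$. Around the slit it increases from $-\pi/T$ to $\pi/T$.

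For $E>1$, the Poisson formula therefore gives
$$p(k)=k+\int_{\sqrt a}^{\sqrt b}\frac{2k\,\rho(t)\,dt}{t^2-k^2},\qquad\rho=\frac{\operatorname{Im}p}\pi>0.\tag{3.3}$$
It follows that $p'>1$ on the bands, and that $p'$ decreases for $k>\sqrt b$. The behaviour at large $k$ gives $2c<a+b$. We set
$$\bar v=p'(0)=\frac c{\sqrt{ab}},$$
which is the maximal kink velocity of [1].

Define
$$F(k)=vk-p(k),\qquad G(k)=\frac{nT}{2\pi}F(k).\tag{3.4}$$
Since $y=\kappa\tau-vx$, a mode grows at the rate $\kappa\operatorname{Im}k$. It is $L$-periodic if $e^{inT(vk\mp p)}=1$. For $\operatorname{Im}k>0$, the lower sign is impossible, and there are no solutions on the slit. Hence *the growing modes are the roots of $G(k)\in\mathbb Z$ in $\mathcal U$*. We denote their number, with multiplicity, by $\nu$.

On the imaginary axis $G$ is imaginary, so the roots there have $G=0$. These are the kinks of [1, 2]. The other roots occur in pairs $k,-\bar k$, and we call them breathers.

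### 3.2 The Number of Growing Modes

Let $\mathcal R$ be the set of interior points of the real bands at which $G'\ge0$. This inequality is equivalent to
$$\mathcal Q(k^2):=v^2(k^2-a)(k^2-b)-(k^2-c)^2\ge0.$$
We claim that, for real $g$, the number of roots of $G=g$ in $\mathcal U$ is
$$\mathcal N(g)=[v>1]+[E<1,\ |g|<n/2]-\#\{k\in\mathcal R:G(k)=g\},\tag{3.5}$$
where a bracket equals $1$ if its conditions hold and $0$ otherwise.

To see this, apply the argument principle to $G=g+i\varepsilon$ with small $\varepsilon>0$. The real axis is mapped into the closed lower half-plane. On a large semicircle $F=(v-1)k+O(1/k)$, which produces one winding for $v>1$ and none for $v<1$. The slit is mapped to a graph over $[-n/2,n/2]$ in the upper half-plane, traversed from right to left. It adds one winding exactly when $|g|<n/2$. This gives the first two terms of (3.5).

As $\varepsilon\to0$, these solutions remain bounded. They tend either to the roots in $\mathcal U$, with the correct multiplicities, or to boundary points where $G=g$. There are three kinds of such boundary points.

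- Inside a band, $G$ is real analytic. A point with $G'>0$ attracts one solution, and a point with $G'<0$ attracts none. A simple zero of $G'$ attracts one. A double zero of $G'$ occurs only at $k=0$ for $v=\bar v$, or at a double root of $\mathcal Q$ for $v<1$. In both cases $G'\le0$ nearby, so it also attracts one.
- At a band edge, $G$ is a real univalent function of the local square root variable. It maps the adjacent part of $\mathcal U$ into the lower half-plane, so no solution is attracted.
- At the foot of the slit, $p'(0^+)=ic/\sqrt{-ab}$. Thus $\operatorname{Re}G>-n/2=G(0^+)$ in the adjacent quadrant, and no solution is attracted. The point $0^-$ behaves symmetrically.

This proves (3.5).

## 4 The Moduli Space of Unstable Elliptic Strings

### 4.1 Static Counterparts

For $E>1$ we have $p'>1>v$. The set $\mathcal R$ is empty and $\nu=0$, in agreement with [11].

For $E<1$, summing (3.5) over the integers gives
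$$\nu=n-1-\#\{k\in\mathcal R:G(k)\in\mathbb Z\}.\tag{4.1}$$
On the imaginary axis, $\operatorname{Im}G$ is positive at the tip of the slit and tends to $-\infty$. Thus the kink of [1] is always present, and $\nu\ge1$.

### 4.2 $E<1$: Translationally Invariant Counterparts

For any translationally invariant counterpart, $v>1$, $\ell^2=b+\kappa^{-2}$ and $w(\ell)=v(\ell^2-b)$. By (2.2) and (3.2), the azimuth advances by $TF(\ell)$ in each period. The closure condition is therefore
$$G(\ell)=m\in\mathbb Z,\qquad F(\ell)=v\ell\Big\langle\frac{b-\chi^2}{\ell^2-\chi^2}\Big\rangle>0.\tag{4.2}$$
In particular, the winding number obeys $m\ge1$.

The quadratic $\mathcal Q$ is negative at $a$ and $b$. It thus has one root $k_+^2>b$ and one root $k_-^2<a$. The point $k_+$ is the minimum of $F$ on $[\sqrt b,\infty)$, and we write $G_+=G(k_+)$. Since $F'(\ell)=(c-a)/w(\ell)>0$,
$$k_+<\ell,\qquad G_+<m.\tag{4.3}$$

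Now let $E<1$. Then $\mathcal R=\{|k|\ge k_+\}$, and (3.5) yields
$$\nu=n+2\lceil G_+\rceil-2.\tag{4.4}$$

The closure condition forces this number to be positive. Since $a<0<c$, equation (3.2) gives $p'<k/\sqrt{k^2-b}$ for $k>\sqrt b$. Integrating from $p(\sqrt b)=\pi/T$, we find
$$F(k_+)+\frac\pi T>vk_+-\sqrt{k_+^2-b}\ge\kappa\sqrt b.$$
On the other hand, (4.2) gives $F(\ell)<vb/\ell$. Moreover $vb/\ell<\kappa\sqrt b$, because $\kappa^2\ell^2=bv^2-a>bv^2$. Hence $G_++n/2>m$, and
$$2m\le\nu\le2m+n-2.\tag{4.5}$$

*Every closed string of this class has at least $2m$ growing modes.* This includes the whole range $E<E_c$, in which [1] shows that there are no superluminal kinks.

### 4.3 $E>1$: Energy and Angular Momentum

Consider now the translationally invariant rotating strings with fixed $(m,n)$. Here $k_-$ is real exactly when $v\ge\bar v$. In that case we write $G_-=G(k_-)$, with $k_-\ge0$, and $\mathcal R$ also contains $[-k_-,k_-]$. Since $\mathcal N\ge0$, formula (3.5) shows that $G$ is injective on $\mathcal R$. Hence $G_+>0$, and $G_-<G_+$ when $G_-$ is defined.

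It follows that there is exactly one growing mode for each integer $g$ with
$$|g|<G_+\quad(v<\bar v),\qquad\qquad G_-<|g|<G_+\quad(v\ge\bar v).\tag{4.6}$$
The root with $g=0$ is unique, so the symmetry $k\to-\bar k$ places it on the imaginary axis. Thus the kink exists exactly when $v<\bar v$.

For each $E>1$, equation (4.2) determines a unique $v$. The angular momentum and angular velocity of the string are
$$J=\frac{nT(c-a)}\ell,\qquad\omega=\kappa\ell.$$
Let a dot denote $d/db$ along the family. In appendix A we show that
$$\dot v=\frac{(c-a)v\kappa^2}{2a(bv^2-c)}>0,\qquad\frac{\dot{\bar v}}{\bar v}=\frac{(c-a)(c-b)}{2abc}<0,\tag{4.7}$$
$$\frac{\dot L}L=\frac{\bar v^2-v^2}{2(bv^2-c)},\qquad\dot L=\omega\dot J.\tag{4.8}$$

The velocity $\bar v$ decreases from $\infty$ to $1$, whereas $v>1$ increases. They therefore coincide at exactly one value $E=E_*$. By (4.8), both $L$ and $J$ increase for $E<E_*$ and decrease for $E>E_*$. The slope $dL/dJ=\omega$ increases throughout, since $\omega^2=1+b\kappa^2$.

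Consequently, *the dispersion relation has exactly one cusp, at the maximal energy $L_*$, and the kink instability is present exactly on its upper branch $E<E_*$.*

### 4.4 $E>1$: The Stability Windows

The thresholds in (4.6) also vary in a simple way. Appendix A gives
$$\dot G_\pm=\frac{\dot L}{2\pi v\kappa}\Big(\kappa^2k_\pm-\frac{bv^2-c}{k_\pm}\Big).\tag{4.9}$$
The expression in parentheses is increasing in $k>0$. At $k_+$, where $k^2-c=vw$, it equals
$$\frac v{k_+}\sqrt{k_+^2-b}\,\Big(v\sqrt{k_+^2-b}-\sqrt{k_+^2-a}\Big).$$
This is negative because $k_+<\ell$. Therefore $G_+$ strictly decreases with the energy on each branch. On the lower branch $G_-$ also decreases, and the width $G_+-G_-$ strictly increases.

The endpoints of the family are obtained in appendix B:
$$E\to\infty:\ L\to0,\ G_\pm\to m;\qquad\qquad E\to1:\ L\to2\pi m,\ G_+\to m.\tag{4.10}$$
Thus $\nu=2m-1$ near $E=1$. This is the number of growing modes of a great circle wound $m$ times.

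On the lower branch, $G_-$ falls from $m$ to $0$ as $L$ grows from $0$ to $L_*$. Define
$$0=L_m<L_{m-1}<\dots<L_0=L_*\qquad\text{by}\qquad G_-(L_j)=j.$$
For $L_j<L<L_{j-1}$, growing modes are absent exactly when $G_+\le j$. This has three consequences.

- The first window, $0<L<L_{m-1}$, is always free of growing modes. For $m=1$ it is the entire lower branch, so the kink criterion is exact.
- For $1\le j\le m-1$, a breather starts growing immediately above $L_j$. The kink criterion thus fails for every $m\ge2$.
- For such $j$, a further window $[L_j',L_{j-1})$, with $G_+(L_j')=j$, exists exactly when $G_+-G_-<1$ at $L_{j-1}$. Since the width increases, once a window is missing all later ones are missing too.

There are therefore between $1$ and $m$ windows. All $m$ occur exactly when $G_+(E_*)<1$. Appendix B shows that this holds for every $m$ once $n$ is large enough.

Table 1 summarizes the results. Its last column is proved in sections 5 and 6.

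| counterpart | growing modes $\nu$ | nonlinear behaviour |
|---|---|---|
| static, rotating | $0$ | stable |
| static, oscillating | (4.1), at least $1$ | unstable |
| transl. invariant, oscillating | $n+2\lceil G_+\rceil-2\ge2m$ | unstable |
| transl. invariant, $1<E<E_*$ | $2\lceil G_+\rceil-1$ | unstable |
| transl. invariant, $E\ge E_*$ | $2\,\#\big(\mathbb Z\cap(G_-,G_+)\big)$ | stable if and only if $\mathbb Z\cap[G_-,G_+)=\emptyset$ |

**Table 1** – The stability of the closed elliptic strings.

## 5 Isospectral Strings and Nonlinear Stability

### 5.1 The Monodromy of the Elliptic Strings

We identify vectors with imaginary quaternions, represented by $2\times2$ matrices. The determinant is then the squared quaternionic norm. The equation of motion is the compatibility condition of the auxiliary system
$$\partial_\pm\psi=\tfrac12u_\pm\psi,\qquad u_\pm=(1-s^{\pm1})j_\pm.\tag{5.1}$$
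The spectral parameter of [1] is given by $s=(\lambda-1)/(\lambda+1)$. If $\psi(s)$ solves (5.1), so does $X\psi(-s)$. In particular, $X$ itself is a matrix solution at $s=-1$.

Write the monodromy from $\sigma$ to $\sigma+L$ as $M=\Delta(s)+B(s,\sigma)$, with $\Delta$ a scalar and $B$ a vector. The function $\Delta$ is conserved, and $B$ is parallel, meaning that $dB=u\times B$. Both are real for real $s$, and
$$\Delta^2+B\cdot B=1,\qquad M(-s)=XM(s)X^{-1},\qquad\|M\|\le e^{\frac L4(|\operatorname{Im}s|+|\operatorname{Im}s^{-1}|)}.\tag{5.2}$$
The bound holds because real vectors are anti-Hermitian matrices.

For an elliptic string, $\partial_yX=\Omega\times X$ with $\Omega=(0,0,\ell)$. Flatness then shows that the Killing field $K=\Omega-u_y$ is parallel. With $z=\gamma(1+\beta)s$, it reads
$$K=\tfrac12\big(zj_++\epsilon z^{-1}j_-\big)+\chi X,\qquad K\cdot K=k^2:=\frac E2+\frac{z^2+z^{-2}}4.\tag{5.3}$$
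Covariance under the rotation $R=e^{y_0\Omega/2}$ gives
$$\psi(x,y+y_0)=R\,e^{-y_0K(x,y)/2}\,\psi(x,y).\tag{5.4}$$

The field $K$ never vanishes, since it is parallel and $\chi\not\equiv0$. It commutes with $M$. Hence $B=f(s)K$, where $f$ is even, real on the real axis, and holomorphic for $s\ne0$.

To find $f$, let $\psi$ be an eigenvector of $K$. Its symmetric square is a parallel complex vector $\mathbf v$. The function $\eta=X\cdot\mathbf v$ obeys
$$\partial_\pm\eta=s^{\pm1}\partial_\pm X\cdot\mathbf v,\qquad\partial_+\partial_-\eta=\cos\varphi\,\eta.$$
It is not identically zero, because $X$ and $\partial_\pm X$ are generically independent. By (5.4) it is proportional to $e^{\mp iky}$, so its dependence on $x$ is a Bloch solution of (3.1).

The squared eigenvalues of $M$ are therefore $e^{\pm inT(vk-p)}$ or $e^{\pm inT(vk+p)}$. For $v>0$, the second option violates the bound (5.2) at large imaginary $s$, since $L|s|=nT|v-1||z|$. We conclude that
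$$f^2k^2=\sin^2\pi G.\tag{5.5}$$
Here $G$ is given by (3.4) for $|z|>1$. Its continuation to $|z|<1$ has $p$ replaced by $-p$, up to an integer shift of $G$.

The map $z=\sqrt{k^2-a}+\sqrt{k^2-b}$ is conformal on $\mathcal U$. Real $z$ corresponds to $k^2\ge b$, imaginary $z$ to $k^2\le a$, and the unit circle to $a\le k^2\le b$. Using section 3.1, we obtain the complete, finite list of zeros of $f$ with $\operatorname{Im}s>0$.

1. There is one zero for each growing mode, with the same multiplicity.
2. For $E>1$, there are zeros on the imaginary axis with $0<k^2\le a$. They are simple, because $v\mp p'\ne0$; at $k^2=a$ one uses $dp/dz\ne0=dk/dz$. The only exception is a double zero at $k_-$, when $G_-$ is a positive integer.
3. There is a zero with $k=0$ only if $G'(0)=0$, that is, only for $E=E_*$.

### 5.2 The Isospectral Data

We will encounter weak limits of strings, so we allow more general data. Let $Y(\sigma)\in S^2$ be Lipschitz and $L$-periodic. Let $j_\pm\perp Y$ be measurable, with $|j_\pm|\le1$ and $\partial_\sigma Y=\frac12(j_++j_-)\times Y$. The monodromy is still defined and obeys (5.2). It is continuous under weak-$*$ convergence of the currents, by the Arzelà–Ascoli theorem.

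Suppose that these data have the same $L$ and $\Delta$ as the elliptic string. Define
$$K_Y=B_Y/f,\qquad\text{so that}\qquad K_Y\cdot K_Y=k^2.$$
For real $s\ne0$ this is a real vector of length $|k|$, so it has no poles there.

At large $s$ we have $\pi G=\pm Ls/4+O(1/s)$ modulo $\pi$. On circles passing midway between the zeros, $|\sin\pi G|\ge\text{const}\cdot e^{L|\operatorname{Im}s|/4}$. The bound (5.2) then gives $K_Y=O(s)$. The same argument gives $K_Y=O(1/s)$ at the origin. Thus $K_Y$ is rational, with leading terms $\frac12z\,e_+$ and $\frac\epsilon2z^{-1}e_-$, where $e_\pm(\sigma)$ are real unit vectors.

Differentiating the monodromy with respect to $s$ gives
$$\Delta'(s)=\frac f4\int_0^L\big(j_+-s^{-2}j_-\big)\cdot K_Y\,d\sigma.$$
The integral is therefore the same as for the elliptic string. Its leading terms at infinity and at the origin yield $\int j_\pm\cdot e_\pm\,d\sigma=L$. Since $|j_\pm|\le1$, we obtain $j_\pm=e_\pm$ almost everywhere.

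Assume now that $K_Y$ has no poles at finite non-zero $s$. By the symmetry in (5.2), it has the form (5.3), with some function $\chi_Y$ in place of $\chi$. The equations for $\partial_\sigma K_Y$ and $\partial_\sigma Y$ form an autonomous system of ordinary differential equations for $(Y,j_\pm,\chi_Y)$.

Up to a rotation, an initial value is specified by $\chi_Y$ and the oriented angle between $j_+$ and $j_-$. These obey
$$\chi_Y^2+\frac\epsilon2\,j_+\cdot j_-=\frac E2,$$
which is the pendulum level set in (2.2). It consists of one closed curve for $E<1$. For $E>1$ it consists of two curves, exchanged by $Y\to-Y$. The strings $\pm X$ therefore pass through every point of it. By uniqueness of solutions, we obtain the following rigidity property:

*Isospectral data belong to $\mathcal O$ if and only if $K_Y$ has no poles at non-real $s$.*

### 5.3 Stability in the Energy Norm

We first show that, for isospectral data close to $\mathcal O$, the field $K_Y$ has no pole at a simple zero $s_0$ of type 2.

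For imaginary $s$, reality and (5.2) imply that $f$ and $B_Y\cdot Y$ are real, while the component $B_Y^\perp$ orthogonal to $Y$ is imaginary. Hence
$$(B_Y\cdot Y)^2-|B_Y^\perp|^2=f^2k^2.\tag{5.6}$$
Choose a short imaginary segment around $s_0$, on which $k^2>0$ and $f$ has no other zero. On $\mathcal O$ we have $B\cdot X=\pm f\chi$ with $|\chi|\ge\sqrt a$, so this function has opposite signs at the two ends of the segment.

The same is true of $B_Y\cdot Y$ for nearby data, which must therefore vanish somewhere on the segment. At that point (5.6) forces $f=0$ and $B_Y^\perp=0$. Thus $B_Y(s_0)=0$, and $K_Y$ is regular at $s_0$.

Now consider a string that is listed as stable in table 1. All non-real zeros of $f$ in the upper half-plane are simple and of type 2. So there is an $\varepsilon_0>0$ such that all isospectral data within distance $\varepsilon_0$ of $\mathcal O$ belong to $\mathcal O$.

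Suppose that the string were unstable. Then, for some $0<\varepsilon<\varepsilon_0$, there would be closed strings $Y_i$ and times $\tau_i$ with
$$d(Y_i(0),\mathcal O)\to0,\qquad d(Y_i(\tau_i),\mathcal O)=\varepsilon.$$
Along a subsequence, $Y_i(\tau_i)$ converges uniformly and its currents converge weak-$*$. The limit is isospectral, because $L$ and $\Delta$ are conserved. By lower semicontinuity of the norm, it lies within distance $\varepsilon$ of $\mathcal O$, and so it belongs to $\mathcal O$.

The limiting currents therefore have unit length, as do those of $Y_i$. Their weak convergence is then strong in $L^2$, which contradicts $d=\varepsilon$. This proves all the stability statements of table 1.

## 6 Closed Dressed Strings and the Unstable Trajectories

### 6.1 Kinks and Breathers

Let $\mathcal J$ be the antilinear map of $\mathbb C^2$ that commutes with the quaternions and obeys $\mathcal J^2=-1$. Then
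$$\psi^\sharp(s)=X\mathcal J\psi(-\bar s)$$
is an antilinear involution on the solutions of (5.1). The construction below applies to any string $X$.

Let $P(s)$ be a monic polynomial of degree $N$, whose zeros lie in the upper half-plane and are symmetric under $s\to-\bar s$. Consider the solutions of (5.1) near these zeros, modulo multiples of $P$. We call a subspace $W$ of them *admissible* if it is invariant under $\sharp$ and under multiplication by $s$, and has dimension $r$ at each zero $s_j$ of multiplicity $r$.

Put $t=s-s_j$. By the Smith normal form, $W$ is generated at $s_j$ by $t^i\psi_1$ and $t^{r-i}\psi_2$, for some basis of solutions and some $0\le i\le r$.

We seek a monic quaternionic polynomial $C(s)$ of degree $N$ with
$$C\psi\equiv0\pmod P\qquad\text{for all }\psi\in W.\tag{6.1}$$
These are $4N$ real linear equations for $4N$ unknowns. They imply that $P$ divides the real polynomial $\det C$, so $P\bar P$ divides it as well. A solution of degree less than $N$ thus has zero norm and vanishes.

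Hence $C$ exists, is unique, and depends smoothly on the worldsheet point. Furthermore $\det C=P\bar P$, so its coefficients are bounded. Boundedness and uniqueness imply that $C$ is continuous in $W$. Uniqueness and $\sharp$-invariance give
$$C(-s)=(-1)^NXC(s)X^{-1}.\tag{6.2}$$

The dressing factor and the dressed string are
$$H(s)=C(1)^{-1}C(s),\qquad\tilde X=C(1)^{-1}XC(1).\tag{6.3}$$

To verify that $\tilde X$ is a string, transform (5.1) by $H$. The matrix $H\,(t^{i-r}\psi_1,\,t^{-i}\psi_2)$ is a holomorphic invertible solution of the transformed system near $s_j$. The transformed connection is thus regular at the zeros of $P$, and by reality at those of $\bar P$. It vanishes at $s=1$. Its behaviour at $0$ and $\infty$ then shows that it has the form (5.1), with unit currents
$$\tilde j_+=C(1)^{-1}j_+C(1),\qquad\tilde j_-=H(0)j_-H(0)^{-1}.$$
By (6.2), the solution $H(-1)X$ at $s=-1$ equals $\pm\tilde X$. So the $\tilde j_\pm$ are the currents of $\tilde X$, and (2.1) follows from flatness.

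If the monodromy preserves $W$, then $C$ is $L$-periodic. In that case $\tilde X$ is closed and isospectral to $X$. For an elliptic seed this happens for every $W$ when $P$ divides $f$, since $M=\Delta+fK$.

The new Killing field is $HKH^{-1}$. The holomorphic germs that obey (6.1) are exactly those of the form $PC^{-1}\phi$, with $\phi$ holomorphic. Hence $HKH^{-1}$ is free of poles exactly when $K$ preserves this set of germs. For an elliptic seed, section 5.2 now gives
$$\tilde X\in\mathcal O\iff KW\subset W.\tag{6.4}$$

For $N=1$, these are the kinks of [1]. For a breather at $s_0=\alpha+i\alpha'$, take $P=(s-s_0)(s+\bar s_0)$ and any non-zero solution $\psi$ at $s_0$. Let $\mathbf n$ be the unit vector with $\mathbf n\psi=i\psi$, and set
$$q=\alpha+\alpha'(\mathbf n\cdot X)X,\qquad q_\perp=\alpha'\big(\mathbf n-(\mathbf n\cdot X)X\big).$$
Equation (6.1) says that $q+q_\perp$ is a right root of $C$. Together with (6.2), this gives
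$$C(s)=s^2-2\alpha s\,q_\perp q^{-1}-|s_0|^2\frac{q^2}{|q|^2}.\tag{6.5}$$

### 6.2 The Asymptotics of the Dressed Strings

By (5.4), the dressed string at time $\tau$ coincides, up to a rotation and a shift of $\sigma$, with the initial data obtained from
$$W_\tau=e^{-\kappa\tau K/2}W.$$
The admissible subspaces form a compact set, and the dressed data depend continuously on them. By (6.4), the dressed string tends to $\mathcal O$ whenever $W_\tau$ tends to a $K$-invariant subspace.

At a zero $s_j$ of type 1 or 3, the eigenvalues of $K$ are $\pm ik(s_j)$, with $k(s_j)$ non-real or zero. On the $r$-th exterior power, the eigenvalues are integer multiples of $ik(s_j)$. Distinct eigenvalues thus have distinct real parts.

The Plücker vector of $W_\tau$ is a sum of exponentials with polynomial coefficients. As $\tau\to\pm\infty$, it is dominated by a single term, whose coefficient is an eigenvector. The limiting subspace is therefore invariant. Hence *every dressing at zeros of types 1 and 3 tends to $\mathcal O$ in both time directions.*

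A non-invariant admissible $W$ always exists. For a breather, any line other than the eigenlines of $K$ will do. For imaginary $s_j$, the $\sharp$-invariant lines form a circle, and at most two of them are eigenlines. The corresponding string does not lie in $\mathcal O$, but is arbitrarily close to it in the past. The seed is thus unstable.

It remains to treat a double zero $s_0$ of type 2. Take $P=t^2$ with $t=s-s_0$. Let $W$ be generated by a solution $\psi=\psi^\sharp$ that is not an eigenvector at $s_0$. Decompose it into holomorphic eigenvectors of $K$, as $\psi=\psi_++\psi_-$. Then $W_\tau$ is generated by
$$\psi_\tau=e^{\theta k(s)}\psi_++e^{-\theta k(s)}\psi_-,\qquad\theta=-\frac{i\kappa\tau}2.$$
Since $k(s_0)$ is real,
$$\psi_\tau\wedge t\psi_\tau=2\theta\,k'(s_0)\;t\psi_+\wedge t\psi_-+O(1),$$
and $k'(s_0)\ne0$ because $0<k_-^2<a$. So $W_\tau$ tends to the invariant subspace spanned by $t\psi_\pm$, and the seed is again unstable. This completes the proof of table 1.

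### 6.3 Completeness of the Dressing Method

We now exclude the double zeros of type 2, that is, the energies $L_1,\dots,L_{m-1}$ on the lower branch of section 4.4. We show the following.

*Every closed string $Y$ with $\inf_\tau d(Y(\tau),\mathcal O)=0$ is a dressing (6.3) of a member of $\mathcal O$ at zeros of types 1 and 3. In particular, it tends to $\mathcal O$ in both time directions.*

Such a string is isospectral to the seed, by conservation and continuity of $L$ and $\Delta$. The poles of the parallel field $K_Y$ do not depend on time. By section 5.3, none of them is of type 2.

Let $P$ have as its zeros the poles of $K_Y$ in the upper half-plane, with their orders. Then $P$ divides $f$. Let $W_Y$ consist of the solutions $\psi$ for which $K_Y\psi$ is regular.

At a pole of order $r$, the matrix $t^rK_Y$ does not vanish, and its determinant is $O(t^{2r})$. Its kernel modulo $t^r$ thus has dimension $r$. Since $K_Y$ commutes with $\sharp$, the subspace $W_Y$ is admissible.

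The identity $K_Y^2=-k^2$ shows that $K_Y$ preserves the germs representing $W_Y$. The monodromy $\Delta+fK_Y$ then preserves them as well. Dressing $Y$ by $W_Y$ therefore produces a closed isospectral string $Z$ whose Killing field has no poles at non-real $s$. By section 5.2, $Z\in\mathcal O$.

Finally, this dressing can be inverted. Let $C^*$ be the quaternionic conjugate of $C$. The monic polynomial $C(1)^{-1}C^*(s)C(1)$ annihilates the image of $H$ modulo $P$. This image is an admissible subspace for $Z$, by the Smith form and (6.2). The associated dressing factor is a scalar multiple of $H^{-1}$, so it takes $Z$ back to $Y$. This proves the claim.

When the growing modes are simple, $W$ consists of one real line for each kink and one complex line for each breather pair. If none of these is an eigenline, the procedure above recovers both $W$ and the seed from the dressed string. The unstable trajectories thus depend on $\nu$ real parameters, in addition to those of $\mathcal O$.

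## 7 Discussion

The closure condition strongly restricts the stability of the elliptic strings. It excludes stable strings with oscillating counterparts. It also bounds the number of stable windows by the winding number.

The equivalence between dressing and linear stability proposed in [2] is restored once the four-pole factors (6.5) are included, as anticipated in [1]. It then holds in a stronger form, since the dressed strings exhaust the unstable trajectories. At the marginal points the linear analysis is not decisive. A window is stable at its lower end $L_j'$ and unstable at its upper end $L_{j-1}$.

Our results concern perturbations within $\mathbb R\times S^2$, and do not cover the pulsating hoops, which are the translationally invariant solutions with $\beta=0$. The stability proof uses compactness and gives no explicit size for the admissible perturbations. At the energies excluded in section 6.3, we proved instability but did not classify all asymptotic solutions.

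The kink threshold is visible in the dispersion relation as a cusp. It would be interesting to identify this cusp, and the breather windows below it, in the spectrum of the dual theory.

## A Variation Along a Family of Closed Strings

For $E>1$, we have $T=2\mathbb K/\sqrt b$ and $Tc=2\sqrt b\,\mathbb E$, where $\mathbb K$ and $\mathbb E$ are the complete elliptic integrals with parameter $1/b$. Their standard derivatives, with $a=b-1$, give
$$\dot T=-\frac{Tc}{2ab},\qquad\frac{d(Tc)}{db}=\frac T2.\tag{A.1}$$
This implies the second formula in (4.7). Furthermore, at fixed $k$,
$$\partial_b(Tp)=-\frac T{2k}\Big(\frac{cw}{ab}+p'\Big).\tag{A.2}$$
Indeed, both sides vanish at $k=0$. By (3.2) and (A.1), both have the $k$-derivative
$$-\frac T{2ab}\left[\frac{ck^2+ab}w-\frac{ab(k^2-c)(2k^2-a-b)}{w^3}\right].$$

Let $\delta(b,v)=TF(\ell)$, so that closure reads $\delta=2\pi m/n$. Using (A.2), $\ell^2=b+\kappa^{-2}$ and $w(\ell)=v/\kappa^2$, we find
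$$\partial_b\delta=-\frac{Tv(c-a)}{2a\ell}<0,\qquad\partial_v\delta=\frac{T(bv^2-c)}{\kappa^2\ell}>0.\tag{A.3}$$
By (4.2), $\delta\to0$ as $v\to1$. Also $\delta=T(v\ell-p(\ell))\to\infty$ as $v\to\infty$. So $v$ is uniquely determined, and (A.3) gives the first formula in (4.7).

From $L=nT\kappa$ we obtain
$$\frac{\dot L}L=-\frac c{2ab}+\frac{v\dot v}{\kappa^2},\tag{A.4}$$
which is the first formula in (4.8). The second follows by substituting
$$\frac{d}{db}\big[T(c-a)\big]=\frac{T(c-b)}{2b},\qquad2\ell\dot\ell=\frac{\ell^2(av^2-c)}{a(bv^2-c)}$$
into the derivative of $J$.

At $k=k_\pm$ we have $p'=v$ and $w=(k^2-c)/v$. The variation of $k_\pm$ does not contribute, since $F'=0$ there. Thus
$$\frac{d}{db}\big[TF(k_\pm)\big]=-\frac T{2v}\Big(\frac{c\kappa^2k_\pm}{ab}+\frac{\bar v^2-v^2}{k_\pm}\Big)+Tk_\pm\dot v.$$
Eliminating $\dot v$ with (A.4), and $\bar v^2-v^2$ with (4.8), gives (4.9).

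## B The Endpoints of a Family and the Number of Windows

Let $E\to\infty$. We have $\pi/\sqrt b<T<\pi/\sqrt a$. The point $k_-$ maximizes $F$ on $[0,\sqrt a]$, and $p(\ell)>\pi/T$. Therefore
$$Tv\sqrt a-\pi\le TF(k_-)<TF(k_+)<\delta<Tv\ell-\pi.$$
It follows that $v$ is bounded. By (4.7) it also stays away from $1$, so $\ell^2-a=v^2/\kappa^2$ is bounded. The two outer expressions then differ by $Tv(\ell-\sqrt a)\to0$. Hence $G_\pm\to m$ and $L=nT\kappa\to0$.

Let $E\to1$. Then $T\to\infty$, $c\to0$ and $b\to1$. Equation (4.2) gives
$$\frac{Tv(b-c)}\ell\le\delta\le\frac{Tv\ell(b-c)}{\ell^2-b}.$$
Thus $\ell\to\infty$, $v\to1$ and $T/\ell\to\delta$, so that $L\to n\delta=2\pi m$. By (3.3), $F$ is convex for $k>\sqrt b$. Hence
$$0<\delta-TF(k_+)\le T\ell F'(\ell)=\frac{T\ell(c-a)}{w(\ell)}\to0,$$
which completes the proof of (4.10).

Finally, let $E=E_*$. By (3.3), $v-1=\int2\rho\,dt/t^2$. At $k^2=2b$ we have $k^2-t^2\ge t^2$ throughout the gap, and so
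$$F(k_+)\le F(\sqrt{2b})\le2(v-1)\sqrt{2b}.$$
Equation (3.3) also gives $F(\ell)>(v-1)\ell>(v-1)/\kappa$. The inequality $2c<a+b$ implies $\kappa^2=(c^2-ab)/ab<1/(4ab)$. Combining these,
$$\frac{G_+(E_*)}m<2\kappa\sqrt{2b}<\frac2{\sqrt{E_*-1}}.$$
By (4.7) and (A.3), the function $\delta(b,\bar v(b))$ is positive and decreasing. Thus $E_*\to\infty$ as $m/n\to0$. For fixed $m$ and all sufficiently large $n$, we conclude that $G_+(E_*)<1$, and all $m$ windows are present.

## References

[1] D. Katsinis, I. Mitsoulas and G. Pastras, *Salient features of dressed elliptic string solutions on $\mathbb R\times S^2$*, arXiv:1903.01408.

[2] D. Katsinis, I. Mitsoulas and G. Pastras, *Stability analysis of classical string solutions and the dressing method*, arXiv:1903.01412.

[3] D. Katsinis, I. Mitsoulas and G. Pastras, *Elliptic string solutions on $\mathbb R\times S^2$ and their Pohlmeyer reduction*, arXiv:1805.09301.

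[4] D. Katsinis, I. Mitsoulas and G. Pastras, *Dressed elliptic string solutions on $\mathbb R\times S^2$*, arXiv:1806.07730.

[5] S. Gubser, I. Klebanov and A. Polyakov, hep-th/0204051.

[6] D. Hofman and J. Maldacena, hep-th/0604135.

[7] R. Ishizeki and M. Kruczenski, arXiv:0705.2429.

[8] K. Okamura and R. Suzuki, hep-th/0609026.

[9] K. Pohlmeyer, Commun. Math. Phys. 46 (1976) 207.

[10] V. Zakharov and A. Mikhailov, Sov. Phys. JETP 47 (1978) 1017.

[11] C. Jones, R. Marangell, P. Miller and R. Plaza, *On the stability analysis of periodic sine-Gordon traveling waves*, arXiv:1210.0659.

[12] B. Deconinck, P. McGill and B. Segal, *The stability spectrum for elliptic solutions to the sine-Gordon equation*, arXiv:1705.04586.

[13] N. Ercolani, M. G. Forest and D. McLaughlin, Physica D 43 (1990) 349.

[14] C.-L. Terng and K. Uhlenbeck, math/9805074.

[15] D. Pelinovsky and R. White, arXiv:2006.09944.

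[16] B. Deconinck and J. Upsal, arXiv:1901.08702.

[17] A. Calini and T. Ivey, J. Phys. A 44 (2011) 335204.

[18] H. Hochstadt, Arch. Rational Mech. Anal. 19 (1965) 353.

[19] L. Hauswirth, M. Kilian and M. Schmidt, Illinois J. Math. 57 (2013) 697.

[20] P. Grinevich and M. Schmidt, Physica D 87 (1995) 73.

[21] M. Abbott and I. Aniceto, arXiv:0803.4222.

[22] C.-H. Gu, Commun. Pure Appl. Math. 33 (1980) 727.

[23] V. Marchenko and I. Ostrovskii, Math. USSR Sbornik 26 (1975) 493.
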